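# The tadpole that was meant IIB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray, Dierigl, Heckman and Montero found an anomaly in the $\mathrm{GL}^+(2,\mathbb Z)$ duality of type IIB supergravity and proposed a topological term to cancel it. Their analysis assumes a canonical quadratic refinement for the self-dual field, and it leaves three bordism generators unevaluated. We construct the refinement and determine the anomaly on every Spin-$\mathrm{GL}^+(2,\mathbb Z)$ eleven-manifold. The starting point is that twice the D3-brane tadpole class of F-theory is a twisted integral lift of the sixth Wu class. With a refinement defined by this lift, the duality anomaly vanishes identically. We also classify the alternatives: of the 576 natural refinements, exactly 40 are anomaly free. All 40 have fractional five-form flux $\pm\frac13$ through $S^5/\mathbb Z_3$ and $\pm\frac38$ through $S^5/\mathbb Z_4$, which are the known S-fold charges.

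## 1 Introduction

F-theory treats the duality group of type IIB string theory as a gauge symmetry. Once fermions and worldsheet parity are included, this group is $\mathrm{GL}^+(2,\mathbb Z)$, the $\mathrm{Pin}^+$ cover of $\mathrm{GL}(2,\mathbb Z)$ [4]. Gauging it in a theory of gravity requires the eleven-dimensional anomaly theory of the chiral fields to be trivial on all closed Spin-$\mathrm{GL}^+(2,\mathbb Z)$ manifolds.

This requirement was examined by Debray, Dierigl, Heckman and Montero [1], who found [1, 2]
$$\Omega_{11}^{\text{Spin-GL}^+(2,\mathbb Z)}\cong \mathbb Z_8\oplus\mathbb Z_2^{\oplus 9}\oplus\mathbb Z_{27}\oplus\mathbb Z_3 .$$
They obtained a non-zero anomaly on several generators and cancelled it by coupling the five-form flux to the duality bundle. Three issues remained.

- The self-dual field needs a quadratic refinement. One is known on Spin manifolds without duality bundle [3, 10], but its existence in general was assumed.
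- The anomaly was not evaluated on the non-Spin generators. These are $Q_4^{11}$, which generates the $\mathbb Z_8$, and the two "Arcanum XI" backgrounds $X_{11}$ and $\widetilde X_{11}$.
- Two coefficients of the coupling were left free, and a heuristic test against the $\mathbb Z_4$ S-fold charge missed by a factor of two.

Later work has treated global anomalies of Ramond–Ramond fields in type I [5] and in a $\mathbb Z_3$ quotient of type IIB [6]. To our knowledge these three issues have stayed open, and with them the following question:

> **Can the self-dual field be defined so that the duality anomaly vanishes on every background?**

We prove that it can. As in [1], the fields $B_2$ and $C_2$ are set to zero and there are no seven-branes. Let $e$ be the Euler class of the duality bundle and let $\lambda=\frac12(p_1-e^2)$. The class
$$\nu_{\rm tad}=e\,(\lambda-30e^2)\tag{1.1}$$
is twice the curvature-induced D3-brane charge found by Sethi, Vafa and Witten [7]. We show that it lifts the Wu class $v_6$, and that it defines a quadratic refinement up to a twofold choice. For either choice the anomaly reduces to a multiple of a single $\eta$-invariant $\theta_1$:
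$$\begin{aligned}\text{at the prime 3:}&\quad \mathcal A=594\,\theta_1,\qquad 27\,\theta_1=0,\\ \text{at the prime 2:}&\quad \mathcal A=224\,\theta_1,\qquad\ \ 8\,\theta_1=0 .\end{aligned}\tag{1.2}$$
Since $594=22\cdot27$ and $224=28\cdot 8$, the anomaly vanishes (Theorem 8). We then find all natural refinements with this property (Theorem 9).

Several ingredients come from earlier work. The description of self-dual fields by quadratic refinements and integral Wu classes is due to Witten [9] and Hopkins and Singer [10]. It was developed by Belov and Moore [11] and by Monnier [12], who also treats local coefficients. The fermion anomaly polynomial with a composite connection appears in [13, 14]. Half-integral induced D3-brane charge is discussed in [15], and S-fold charges were related to the anomaly of the D3-brane in [3]. We also use the familiar strategy of embedding a discrete symmetry in a continuous one [16], here $\mathrm O(2)$. It reduces the problem to four manifolds, and makes our proofs independent of the list of generators in [1, 2].

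Section 2 describes the backgrounds, their Wu class and their bordism groups. Section 3 defines the refinement and the anomaly theory. Section 4 proves the cancellation. Section 5 gives the classification and its physical interpretation, and Section 6 concludes. The longer proofs are in the Appendices.

## 2 Duality backgrounds and their bordism groups

### 2.1 Duality bundles

Write $\Gamma=\mathrm{GL}(2,\mathbb Z)$, and let $D_{2m}$ be the dihedral group of order $2m$. Let $G$ be $\mathrm O(2)$, $\Gamma$, or a finite subgroup of $\Gamma$. A principal $G$-bundle has an associated real plane bundle $V$, with determinant line $L$.

A *$G$-manifold* is an oriented manifold $X$ with a principal $G$-bundle and a Spin structure on $TX-V+L$. This is the same as a Spin-$G^+$ structure, where $G^+$ is the $\mathrm{Pin}^+$ cover of $G$ [1, 2]. The classifying space is $B_G=B\mathrm{Spin}\times BG$, and we denote the bordism groups by $\Omega^G_*$. The basic characteristic classes are
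$$x=w_1(V),\qquad w=w_2(V),\qquad e\in H^2(X;\mathbb Z_L),\qquad \lambda=\tfrac12p_1(TX-V+L)\in H^4(X;\mathbb Z).$$
Here $\mathbb Z_L$ denotes the integers twisted by $L$. The Euler class $e$ reduces to $w$ modulo 2. For $u\in H^1(X;\mathbb Z_2)$ we write $\beta(u)\in H^2(X;\mathbb Z)$ for its Bockstein and $L_u$ for the corresponding real line bundle.

All manifolds carry a metric and an orthogonal connection on $V$, of product form near any boundary. We use the same letters for characteristic classes and their forms, and a check for their differential refinements.

On a $\Gamma$-manifold the axio-dilaton is a metric on $V$ and supplies the usual composite connection. So every $\Gamma$-manifold is an $\mathrm O(2)$-manifold. Its Euler form is locally pulled back from the upper half plane, and therefore
$$e\wedge e=0\quad\text{on }\Gamma\text{-manifolds}.\tag{2.1}$$
For finite $G$ we always take the axio-dilaton constant, so that $V$ is flat.

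### 2.2 The tadpole as a Wu class

**Lemma 1.** *On any $\mathrm O(2)$-manifold, $e\lambda\in H^6(X;\mathbb Z_L)$ reduces to $v_6$ modulo 2.*

*Proof.* The total Stiefel–Whitney class of $V-L$ is $1+w+xw+x^2w+\cdots$. That of the Spin bundle $TX-V+L$ is $1+\lambda$ through degree five. So $TX$ has $w_2=w$, $w_3=xw$ and $w_4=\lambda+x^2w$. For an oriented manifold $v_6=w_2w_4+w_3^2$, which equals $w\lambda$. ∎

We obtain a family of lifts,
$$\nu_{j,k}=n\,e\lambda+2k\,e^3,\qquad n=2j+1,\qquad j,k\in\mathbb Z .\tag{2.2}$$
On the base of an elliptic Calabi–Yau fourfold, $e=c_1$ and $\lambda=-c_2$. For a smooth Weierstrass model the induced D3-brane charge is [7]
$$-\frac{\chi}{24}=-\int\Big(\frac12c_1c_2+15c_1^3\Big)=\frac12\int\nu_{0,-15}.$$
This is the origin of the class $\nu_{\rm tad}=\nu_{0,-15}$ in (1.1).

### 2.3 Bordism groups

**Proposition 2.** *The groups $\Omega_3^{\mathrm O(2)}$ and $\Omega_7^{\mathrm O(2)}$ have order two, and are generated by $\mathbb{RP}^3$ and $\mathbb{RP}^7$ with $V=L\oplus\mathbb R$ and $L$ non-trivial. Moreover $\Omega_{11}^{\mathrm O(2)}\cong\mathbb Z_2^{\oplus4}$, with the following generators.*

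| Generator | $V$ | Detector |
|---|---|---|
| $X_{11}$ | $L_b\oplus L_{a+b}$ | $x^3w^4$ |
| $\mathbb{RP}^{11}$ | $L\oplus\mathbb R$ | $x^{11}$ |
| $\mathbb{HP}^2\times\mathbb{RP}^3$ | $L\oplus\mathbb R$ | $w_4^2x^3$ |
| $X_{10}\times S^1$ | $L\oplus\mathbb R$ | $w_4w_6x$ |

The proof is in Appendix B. All four manifolds appear in [1]. In the last three, $L$ is the non-trivial real line bundle. The manifold $X_{10}$ is the hypersurface of bidegree $(1,1)$ in $\mathbb{CP}^2\times\mathbb{CP}^4$. The manifold $X_{11}$ is the quotient of $S^6\times S^5$ by
$$\alpha(p,q)=(-p,\,-q_1,q_2,\dots,q_6),\qquad \alpha'(p,q)=(p,-q),$$
and $a,b\in H^1(X_{11};\mathbb Z_2)$ are dual to $\alpha,\alpha'$. On all four we give $V$ its flat connection, which has holonomy in the group $D_4$ of diagonal matrices.

For $\Gamma$ we need only the following reduction, which is also used in [1, 2].

**Lemma 3.** *With coefficients in $\mathbb Z$ or $\mathbb Z_L$, the inclusion $D_8\to\Gamma$ is a homology isomorphism at the prime 2, and $D_6\to\Gamma$ is one away from 2. Hence $\Omega_{11}^\Gamma$ is generated by $D_8$-manifolds and $D_6$-manifolds.*

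*Proof.* Apply Mayer–Vietoris to $\Gamma=D_8*_{D_4}D_{12}$. At 2, the map $D_4\to D_{12}=\mathbb Z_3\rtimes D_4$ is a homology isomorphism. Away from 2, so are $D_4\to D_8$ and $D_6\to D_{12}=D_6\times\{\pm1\}$. The Thom isomorphism and Whitehead's theorem transfer these statements to bordism. ∎

## 3 The self-dual field and the anomaly theory

### 3.1 Natural quadratic refinements

The field $C_4$ is the boundary mode of a class $z\in\check H^6(X;\mathbb Z_L)$ on an eleven-manifold. We write $F_z$ for its curvature and $\langle z,z'\rangle=\int_Xz\,z'\in\mathbb R/\mathbb Z$ for the differential cohomology pairing.

Let $G$ be $\mathrm O(2)$ or $\Gamma$, and let $\nu$ be one of the forms (2.2). A *natural refinement with Wu form $\nu$* assigns $\mathcal Q(X,z)\in\mathbb R/\mathbb Z$ to each isomorphism class of closed eleven-dimensional $G$-manifolds with a class $z$. We require that it is additive under disjoint union, that $\mathcal Q(X,0)=0$, and that
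$$\mathcal Q(\partial Y,z)=\frac12\int_YF_z\wedge(F_z+\nu)\tag{3.1}$$
whenever the data extend over a twelve-manifold $Y$. Additivity and (3.1) express that $\mathcal Q$ is the action of an invertible field theory, in the form used in [17]. No structure on $X$ beyond the duality background is involved.

**Proposition 4.** *Natural refinements with Wu form $\nu$ exist, and each satisfies*
$$\mathcal Q(z+z')=\mathcal Q(z)+\mathcal Q(z')+\langle z,z'\rangle .$$
*They form a torsor over $H^5(B_G;\mathbb R/\mathbb Z_L)\cong\mathrm{Tors}\,H^6(B_G;\mathbb Z_L)$, where $c$ acts by $\mathcal Q\mapsto\mathcal Q+\langle c,\cdot\rangle$. For $G=\mathrm O(2)$ this group is $\mathbb Z_2$, generated by $e\beta(x)^2$. For $G=\Gamma$ it consists of the 576 classes*
$$c=j\,e\lambda+k\,e^3+e\,\beta(u)^2,\qquad j,k\in\mathbb Z_{12},\quad u\in H^1(B\Gamma;\mathbb Z_2)\cong\mathbb Z_2^{\oplus2}.\tag{3.2}$$

The proof is in Appendix A.

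There are thus two $\mathrm O(2)$ refinements with Wu form $e\lambda$. In Appendix C.1 we show that exactly one of them satisfies $\mathcal Q(X_{11},\check e^3)=0$. We call it $\mathcal Q_0$. For a differential characteristic class $c$ we put
$$\mathcal Q_c=\mathcal Q_0+\langle c,\cdot\rangle ,$$
which has Wu form $e\lambda+2F_c$. In particular, $c_{j,k}=j\check e\check\lambda+k\check e^3$ gives the Wu form $\nu_{j,k}$.

### 3.2 The anomaly theory

Let $\rho_q$, for $q$ odd, be the real two-dimensional representation of $\mathrm{Pin}^+(2)$ with Chern character $2\cosh(qe/2)$. The gravitini transform in $\rho_1$ and the dilatini in $\rho_3$.

Let $E$ be such a bundle, possibly tensored with an ordinary real bundle. In eleven and twelve dimensions the Dirac operator coupled to $E$ is quaternionic, so its index in twelve dimensions is even. We write $\eta[E]=-\frac14(\eta_{\rm APS}+\dim\ker)\in\mathbb R/\mathbb Z$. We write $\eta^{\rm Sig}$ for the $\eta$-invariant of the signature operator twisted by $L$, with the sign convention of [1]. The Atiyah–Patodi–Singer theorem [18] gives
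$$\eta[E](\partial Y)=-\frac12\int_Y\hat A\,\mathrm{ch}(E_{\mathbb C})\ \bmod 1,\qquad \eta^{\rm Sig}(\partial Y)=\sigma(Y;L)-\int_YL_{\rm Hirz}.\tag{3.3}$$

The remaining ingredient is the Arf invariant. Applying (3.1) to a cylinder shows that shifting $z$ by a closed five-form $\omega$ changes $\mathcal Q$ by $\pm\int_X\omega\wedge(F_z+\nu/2)$. Forms with integral periods act trivially, so $\nu/2$ has integral periods by Poincaré duality. Hence the set
$$C=\{z: F_z=-\nu/2\}$$
is non-empty, and $\mathcal Q$ is constant on each of its components. The components form a torsor over $T=\mathrm{Tors}\,H^6(X;\mathbb Z_L)$. Since the linking pairing on $T$ is perfect, we may define
$$\exp\big(2\pi i\,\mathrm{Arf}(\mathcal Q)\big)=|T|^{-1/2}\sum_{z\in\pi_0C}\exp\big(2\pi i\,\mathcal Q(z)\big).$$

**Lemma 5.** *If $X=\partial Y$, then $\mathrm{Arf}(\mathcal Q)=\frac18\big(\sigma(Y;L)-\int_Y\nu^2\big)$ modulo 1.*

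This is a twisted version of a known formula [10, 20]. We prove it in Appendix A.

The anomaly theory is
$$\mathcal A=\eta[\rho_1\otimes(TX-2)]-\eta[\rho_3]-\tfrac18\eta^{\rm Sig}+\mathrm{Arf}(\mathcal Q).\tag{3.4}$$
When $V$ is flat we have $\nu=0$, and (3.4) is the theory of [1], which extends that of [3]. Write $\mathcal A_c$ for the anomaly computed with $\mathcal Q_c$. Since $\mathcal Q_c(z)=\mathcal Q_0(z+c)-\mathcal Q_0(c)$, we have
$$\mathcal A_c=\mathcal A_0-\mathcal Q_0(c).\tag{3.5}$$
So changing the refinement has the same effect as coupling $F_5$ to the background $c$, as was anticipated in [1].

## 4 Cancellation of the duality anomaly

### 4.1 A closed formula

Let $\Delta=V-1-L$, a virtual bundle with Chern character $s^2$, where $s=2\sinh(e/2)$. Define
$$\theta_m=\eta[\rho_1\otimes\Delta^m].$$
In particular $\theta_1=\eta[\rho_3]-\eta[\rho_1]$.

The character of $\rho_1\otimes\Delta$ vanishes on reflections. On a lift of the rotation by $\varphi$ it equals
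$$\pm2\cos(\varphi/2)\,(2\cos\varphi-2).\tag{4.1}$$
This is zero for $\varphi=0,\pi$. Hence $\theta_m=0$ for all $m\geq1$ whenever the holonomy lies in $D_4$.

**Theorem 6.** *On every closed eleven-dimensional $\mathrm O(2)$-manifold, $\theta_4=0$ and*
$$\mathcal A_{c_{j,k}}=30\,\theta_1-(5+6nk)\,\theta_2+\Big(1+\frac{k(k+3n)}2\Big)\theta_3-\frac{j(j+1)}2\langle\check e\check\lambda,\check e\check\lambda\rangle .\tag{4.2}$$

*Proof.* We first compare the two sides on boundaries. By (3.3), $\theta_m(\partial Y)=-\int_YI_m$, where $I_m$ is the twelve-form part of $\hat A\cosh(e/2)s^{2m}$. Explicitly,
$$I_1=\frac{e^2(7p_1^2-4p_2)}{5760}-\frac{5e^4p_1}{576}+\frac{91e^6}{5760},\qquad I_2=\frac{e^4(7e^2-p_1)}{24},\qquad I_3=e^6,\qquad I_4=0.$$
By (3.3) and Lemma 5, $\mathcal A(\partial Y)=-\int_Y(P+\nu^2/8)$, where
$$\begin{aligned}P&=\Big[\hat A\,(\mathrm{ch}\,TY_{\mathbb C}-3)\cosh\frac e2-\hat A\cosh\frac{3e}2-\frac18L_{\rm Hirz}\Big]_{12}\\&=\frac{e^2(p_1^2-4p_2)}{192}+\frac{e^4p_1}{96}-\frac{e^6}{64}.\end{aligned}\tag{4.3}$$
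The terms without $e$ cancel by the identity of Alvarez-Gaumé and Witten [19]. Up to normalization, $P$ is the polynomial of [13, 14].

Substituting $\lambda=(p_1-e^2)/2$ gives
$$P+\frac{e^2\lambda^2}8=\frac{e^2(7p_1^2-4p_2)}{192}-\frac{5e^4p_1}{96}+\frac{e^6}{64}=30I_1-5I_2+I_3 .$$
Next, using $e^4\lambda=-12I_2+3I_3$,
$$\frac{\nu_{j,k}^2-e^2\lambda^2}8=\frac{j(j+1)}2e^2\lambda^2-6nk\,I_2+\frac{k(k+3n)}2I_3 .$$
So (4.2) and $\theta_4=0$ hold on boundaries. In each identity, the difference of the two sides is therefore a homomorphism on $\Omega_{11}^{\mathrm O(2)}$.

It remains to evaluate on the four generators of Proposition 2. There all $\theta_m$ with $m\ge1$ vanish, because the holonomy lies in $D_4$. Appendices C.1 and C.2 show that $\mathcal A_0$, $\mathcal Q_0(c_{j,k})$ and $\langle\check e\check\lambda,\check e\check\lambda\rangle$ vanish there as well. The result follows from (3.5). ∎

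The Rarita–Schwinger, signature and Arf invariants, which obstructed the computation on $Q_4^{11}$ and $X_{11}$ in [1], no longer appear in (4.2).

### 4.2 Restriction to the duality group

**Proposition 7.** *Let $c=c_{j,k}+\check e\check\beta(u)^2$, with $u\in H^1(B\Gamma;\mathbb Z_2)$. On closed eleven-dimensional $D_6$-manifolds, $27\,\theta_1=0$ and*
$$\mathcal A_c=\Big(54+\frac{9k(k+7n)}2\Big)\theta_1-\frac{j(j+1)}2\langle\check e\check\lambda,\check e\check\lambda\rangle.\tag{4.4}$$
*On closed eleven-dimensional $D_8$-manifolds, $8\,\theta_1=0$ and*
$$\mathcal A_c=\big(44+2k(k+9n)\big)\theta_1-\frac{j(j+1)}2\langle\check e\check\lambda,\check e\check\lambda\rangle+\frac{k+1}2\int u^3w^4 .\tag{4.5}$$

*Proof.* For $D_6$, the character (4.1) is supported at $\varphi=\pm2\pi/3$, where $\Delta$ has character $-3$. Hence $\theta_m=(-3)^{m-1}\theta_1$. For $D_8$ it is supported at $\varphi=\pm\pi/2$, where $\Delta$ has character $-2$. Hence $\theta_m=(-2)^{m-1}\theta_1$. The relation $\theta_4=0$ now gives the orders of $\theta_1$, and (4.2) gives both formulas for $u=0$.

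Multiplying all rotation angles by $r$ multiplies $\check e$ by $r$. For a $D_{2r}$-bundle this operation produces $L\oplus\mathbb R$. Thus
$$3\check e=0\ \text{ for }D_6,\qquad 4\check e=0\ \text{ for }D_8.\tag{4.6}$$
For $D_6$, the class $\check e\check\beta(u)^2$ is killed by both 2 and 3, so it vanishes. For $D_8$, Appendix C.3 shows that it contributes the last term of (4.5). ∎

**Theorem 8.** *For either of the two $\mathrm O(2)$ refinements with Wu form $\nu_{\rm tad}$, the anomaly (3.4) vanishes on every closed Spin-$\mathrm{GL}^+(2,\mathbb Z)$ eleven-manifold, for any metric and any smooth axio-dilaton.*

*Proof.* The polynomial $P+\nu^2/8$ is divisible by $e^2$. By (2.1), the anomaly is therefore a homomorphism on $\Omega^\Gamma_{11}$. By Lemma 3 it suffices to consider $D_6$- and $D_8$-manifolds.

The two refinements have $j=0$, $n=1$, $k=-15$ and $u\in\{0,x\}$. The terms containing $j(j+1)$ vanish, and the last term of (4.5) vanishes because $k$ is odd. The coefficients of $\theta_1$ are $54+540=594$ and $44+180=224$. They are multiples of 27 and 8, respectively. ∎

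In particular, the anomaly vanishes on $Q_4^{11}$, $X_{11}$ and $\widetilde X_{11}$.

## 5 Alternative refinements

### 5.1 Classification

By Proposition 4, the natural refinements on $\Gamma$-manifolds with Wu form $e\lambda$ are the 576 functions $\mathcal Q_c$, with $c$ the flat class (3.2). Fixing the Wu form loses nothing. Indeed, all the forms (2.2) vanish at constant axio-dilaton, and by Lemma 3 such backgrounds determine the anomaly.

**Theorem 9.** *The anomaly $\mathcal A_c$ vanishes on all closed Spin-$\mathrm{GL}^+(2,\mathbb Z)$ eleven-manifolds if and only if*

1. *$j(j+1)\equiv0\pmod{12}$,*
2. *$k(k+n)\equiv6\pmod{12}$, where $n=2j+1$, and*
3. *$k$ is odd or $u=0$.*

*Exactly 40 of the 576 refinements satisfy these conditions.*

*Proof.* As before, $\mathcal A_c$ is a bordism invariant. For finite monodromy the flat class $c$ equals the class in Proposition 7, since both are universal flat classes with the same characteristic class. So the anomaly vanishes exactly when (4.4) and (4.5) always do. We use the following values, computed in Appendix D.

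| Manifold | Monodromy | $\theta_1$ | $\langle\check e\check\lambda,\check e\check\lambda\rangle$ |
|---|---|---|---|
| $\mathbb{HP}^2\times L_3^3$ | $\mathbb Z_3$ | $0$ | $\pm\frac13$ |
| $\mathbb{HP}^2\times L_8^3$ | $\mathbb Z_4$ | $0$ | $\frac12$ |
| $L_3^{11}$ | $\mathbb Z_3$ | $\pm\frac1{27}$ | not needed |
| $Q_4^{11}$ | $\mathbb Z_4$ | $\pm\frac18$ | not needed |

Here $L_r^{2m-1}=S^{2m-1}/\mathbb Z_r$. On all four manifolds $u^2=0$, so $\int u^3w^4=0$.

The first two rows force $j(j+1)/2$ to be divisible by 3 and by 2. This is condition 1, and it says that $j\equiv0$ or $-1$ modulo each of 3 and 4. By (4.6) we may then replace $j$ by $0$ or $-1$ in each of (4.4) and (4.5), which removes the pairing term.

The last two rows show that $\theta_1$ attains the orders 27 and 8. So the $\theta_1$ terms must vanish separately, and they do exactly when
$$k(k+n)\equiv0\pmod 3,\qquad k(k+n)\equiv2\pmod4 .$$
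This is condition 2.

What remains is $\frac{k+1}2\int u^3w^4$, which vanishes under condition 3. Conversely, suppose $k$ is even and $u\neq0$. Then $u$ is non-trivial on some reflection in $D_8$, and it is trivial on $-1$. Embed $D_4$ in $D_8$ so that it contains this reflection. On the resulting background, which is $X_{11}$ or $\widetilde X_{11}$, we have $u=x$, and the anomaly is $\frac12\int x^3w^4=\frac12$.

Finally, condition 1 allows four values of $j$. For each, condition 2 allows two odd and two even values of $k$. The total is $4\,(2\cdot4+2)=40$. ∎

For $j=0$, the entries left open in [1] are
$$\mathcal A_c(Q_4^{11})=\frac{k(k+1)+2}{4},\qquad \mathcal A_c(X_{11}\text{ or }\widetilde X_{11})=\frac{k+1}2\int u^3w^4 .$$
The manifold $Q_4^{11}$ thus imposes a real constraint: the simplest lift, $\nu=e\lambda$, has anomaly $\frac12$ on it.

### 5.2 Physical interpretation

**The topological coupling.** At the prime 3, the term proposed in [1] couples $F_5$ to a flat class whose characteristic class is $\lambda_1e^3+\lambda_2\,e\,p_1/2$ modulo 3, with $\lambda_i=\pm1$. We can recover this term.

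A manifold with $\mathbb Z_3$ monodromy is Spin, and its duality line bundle has a square root. On Spin manifolds with a line bundle, a refinement is determined by its Wu form. This follows from the proof of Proposition 4, because $H^5(B\mathrm{Spin}\times B\mathrm U(1);\mathbb R/\mathbb Z)=0$. So $\mathcal Q_c$ is the Spin refinement shifted by
$$\tfrac12\nu_{j,k}=(k-n)\,e^3-n\,e\,\frac{p_1}2\pmod 3 .$$
The conditions of Theorem 9 modulo 3 say that both coefficients are non-zero, in agreement with [1]. The tadpole class has $\lambda_1=\lambda_2$, so it selects the relative sign left open there.

**S-fold charges.** Let $\Sigma=\partial W$ be a five-manifold with duality bundle, and let $z$ be a unit flux on $S^6$. By (3.1),
$$\Phi(\Sigma):=\mathcal Q(\Sigma\times S^6,z)=\frac12\int_W\nu\ \bmod 1.$$
Reading $\nu/2$ as the induced D3-brane charge, we interpret $\Phi(\Sigma)$ as the fractional five-form flux through $\Sigma$. For the S-fold backgrounds, Appendix D gives
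$$\Phi(S^5/\mathbb Z_r)=\frac{n+2k}{2r}+\frac r2\ \bmod 1.\tag{5.1}$$
We compare this with the charges found by Aharony and Tachikawa [8].

| $r$ | 2 | 3 | 4 | 6 |
|---|---|---|---|---|
| S-fold charges | $\pm\frac14$ | $\pm\frac13$ | $\pm\frac38$ | $-\frac5{12}$ |
| $\Phi$ for $\nu_{\rm tad}$ | $-\frac14$ | $-\frac13$ | $+\frac38$ | $-\frac5{12}$ |

The denominator 8 arises because the flux is shifted by *half* of a class of order four. This accounts for the factor of two missing in [1].

The agreement extends beyond the tadpole class. Assume condition 1 of Theorem 9, so that $n\equiv\pm1$ modulo 3 and modulo 8. By (5.1), condition 2 is then equivalent to
$$\Phi(S^5/\mathbb Z_3)=\pm\tfrac13\quad\text{and}\quad\Phi(S^5/\mathbb Z_4)=\pm\tfrac38 .$$
Ten-dimensional anomaly cancellation therefore forces these two charges. Also, for $n=1$ all four fluxes are S-fold charges precisely when $k\equiv-15\pmod{12}$.

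## 6 Conclusions and open questions

The self-dual field of type IIB supergravity admits a natural quadratic refinement on every Spin-$\mathrm{GL}^+(2,\mathbb Z)$ manifold. When the refinement is built from the D3-brane tadpole, the duality anomaly cancels on the whole bordism group, with no additional fields. Theorem 9 lists all other natural choices with this property.

We have not derived from string theory which of the 40 choices is realized. The tadpole formula and the S-fold charges favor $j=0$ and $k\equiv-15$, but neither is sensitive to $u$.

It would also be interesting to turn on $B_2$ and $C_2$. The value $+\frac38$ in the last table belongs to the $\mathbb Z_4$ S-fold with discrete torsion, while the other three values belong to S-folds without it. This suggests that the origin of the two-form fields is itself shifted by the duality bundle, which we have not investigated.

## A Construction of the refinements

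**Proof of Proposition 4.**

*Existence.* Consider the free Abelian group on isomorphism classes of connected pairs $(X,z)$. On a closed twelve-manifold, $\int(z^2+z\nu)$ is even by Lemma 1. By gluing, (3.1) therefore defines a homomorphism on the subgroup generated by boundaries. Since $\mathbb R/\mathbb Z$ is divisible, this extends to a homomorphism $\mathcal Q'$ on the whole group. Put $\mathcal Q(X,z)=\mathcal Q'(X,z)-\mathcal Q'(X,0)$.

*The quadratic identity.* Let $K\to B_G$ be the bundle with fiber $K(\mathbb Z,6)$ that classifies $H^6(-;\mathbb Z_L)$. The function
$$\mathcal Q(z+z')-\mathcal Q(z)-\mathcal Q(z')-\langle z,z'\rangle$$
vanishes on boundaries, so it is a homomorphism on the eleventh bordism group of $K\times_{B_G}K$. This space is obtained from the fiberwise wedge by attaching cells of dimension at least twelve. Its eleventh bordism group is thus generated by classes with $z=0$ or $z'=0$, on which the function vanishes.

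*The torsor.* Two refinements differ by an arbitrary homomorphism from the reduced eleventh bordism group of $K$ to $\mathbb R/\mathbb Z$. The map $\Sigma^\infty K(\mathbb Z,6)\to\Sigma^6H\mathbb Z$ is 12-connected. Applying it fiberwise and using the Thom isomorphism identifies the reduced group with $H_5(B_G;\mathbb Z_L)$. Under this identification, $(X,z)$ goes to the image of the Poincaré dual of $z$. So the homomorphisms are exactly the $\langle c,\cdot\rangle$ with $c\in H^5(B_G;\mathbb R/\mathbb Z_L)$.

*The groups.* Since $H^5(B_G;\mathbb R_L)=0$, we need the torsion subgroup of
$$H^6(B_G;\mathbb Z_L)=H^6(BG;\mathbb Z_L)\oplus\lambda\,H^2(BG;\mathbb Z_L).$$
We use the Bockstein spectral sequence, whose first differential is $d=\mathrm{Sq}^1+x$.

For $\mathrm O(2)$ there is no odd torsion, and $d(x^iw^l)=(i+l+1)x^{i+1}w^l$. The homology of $d$ is spanned by the odd powers of $w$, which come from the non-torsion classes $e^l$. So the torsion is the image of $d$. It is zero in degree two, and in degree six it is generated by $e\beta(x)^2$, which reduces to $d(x^3w)$.

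For $\Gamma$ we use Lemma 3. Away from 2, the groups $H^2$ and $H^6$ of $D_6$ are copies of $\mathbb Z_3$ generated by $e$ and $e^3$. At 2 we have $H^*(BD_8;\mathbb Z_2)=\mathbb Z_2[x,y,w]/(xy+y^2)$, as recalled in [1]. The formula for $d$ also holds with $y$ in place of $x$ when $i\geq1$. The image of $d$ is zero in degree two and is spanned by $x^4w$ and $y^4w$ in degree six. This gives the four classes $e\beta(u)^2$.

The homology of $d$ in these two degrees is spanned by $w$ and $w^3$. So each degree has one further cyclic summand, of order at least four, generated by $e$ and $e^3$ respectively. The order is exactly four because $4e=0$. ∎

**Proof of Lemma 5.** We use the van der Blij–Milgram formula [20]. Let $\Lambda$ be a non-degenerate integral lattice of signature $\sigma$, and let $\kappa\in\Lambda^*$ satisfy $\kappa\cdot l\equiv l^2 \pmod 2$ for all $l\in\Lambda$. Then
$$\sum_{\mu\in(\kappa/2+\Lambda^*)/\Lambda}\exp(\pi i\mu^2)=|\Lambda^*/\Lambda|^{1/2}\exp(2\pi i\sigma/8).\tag{A.1}$$

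Let $g$ be the restriction to $X$ of a flat class on $Y$. By (3.1), $\mathcal Q(g)=0$, so $\mathcal Q(z+g)=\mathcal Q(z)+\langle z,g\rangle$. Averaging over $g$ removes from the Gauss sum every $z$ that pairs non-trivially with some $g$. By Poincaré–Lefschetz duality, the surviving $z$ are those that extend over $Y$. Some do survive, since the sum is non-zero.

Let $H$ be the image of $H^6(Y,X;\mathbb R_L)$ in $H^6(Y;\mathbb R_L)$, and let $\Lambda\subset H$ be the image of $H^6(Y,X;\mathbb Z_L)$. The intersection form on $H$ is non-degenerate, of signature $\sigma(Y;L)$. By duality, $\Lambda^*$ consists of the integral classes in $H$.

For an extension of $z\in C$, the form $F_z+\nu/2$ vanishes on $X$ and defines a class $\mu\in H$. By (3.1),
$$\mathcal Q(z)=\frac{\mu^2}2-\frac18\int_Y\nu^2 .$$
The classes $\mu$ fill a coset $\mu_0+\Lambda^*$. The surviving components of $C$ map onto $(\mu_0+\Lambda^*)/\Lambda$ by a map of torsors, so the fibers have equal size. Since $\mu^2/2$ modulo 1 depends only on $z$, it is invariant under $\Lambda$. This means that $\kappa=2\mu_0$ satisfies the hypothesis of (A.1), and the lemma follows. ∎

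## B Bordism of $\mathrm O(2)$-manifolds

We prove Proposition 2 with the Adams spectral sequence. See [22] for the method and the standard Ext charts, and [23] for Spin-$\mathrm O(2)$ bordism in low degrees.

The groups $\Omega_*^{\mathrm O(2)}$ are the Spin bordism groups of the Thom spectrum $M$ of $L+1-V$ over $B\mathrm O(2)$. After inverting 2 they vanish outside degrees divisible by four, so we may work at 2. By Anderson, Brown and Peterson [21], below degree 16 the spectrum $M\mathrm{Spin}$ is $ko\vee\Sigma^8ko\vee\Sigma^8ko\langle2\rangle$. Hence $\Omega_m^{\mathrm O(2)}=ko_m(M)$ for $m=3,7$, and
$$\Omega_{11}^{\mathrm O(2)}=ko_{11}(M)\oplus ko_3(M)\oplus ko\langle2\rangle_3(M).$$

The mod 2 cohomology of $M$ is $\mathbb Z_2[x,w]\,U$, with $\mathrm{Sq}^1U=0$ and $\mathrm{Sq}^2U=wU$. Fix $m\geq0$ and put $a_i=x^iw^{2m}U$ and $b_i=x^iw^{2m+1}U$. The Cartan formula gives
$$\begin{aligned}\mathrm{Sq}^1a_i&=i\,a_{i+1},&\mathrm{Sq}^2a_i&=\tbinom{i+2m}2a_{i+2}+b_i,\\ \mathrm{Sq}^1b_i&=(i+1)\,b_{i+1},&\mathrm{Sq}^2b_i&=\tbinom{i+2m+1}2b_{i+2}.\end{aligned}$$
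These classes therefore span a summand $N_m$ over the algebra $A(1)$ generated by $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$, and $N_{m+2}\cong\Sigma^8N_m$.

When $i+2m\equiv3\pmod 4$ we have $(\mathrm{Sq}^2)^3a_i=b_{i+4}$. So these $a_i$ generate a free submodule $F_m$. The Poincaré series of $A(1)$ is $(1+t)(1+t^2)(1+t^3)$. It follows that $N_0/F_0$ has series $1+t+2t^2+t^3+t^4+t^5$, and that $N_1/F_1$ has series $t^4(1+t^2+t^3)$. The submodules
$$\begin{aligned}\mathrm{span}\{a_0,a_1,a_2,b_0,b_1,a_4+b_2,b_3\}&\subset N_0,\\ \mathrm{span}\{a_0,\ a_2+b_0,\ b_1\}&\subset N_1\end{aligned}$$
have these same series. They lie in degrees below the socles of $F_0$ and $F_1$, so they meet these free modules trivially and are complements to them.

The first complement is the desuspension of the augmentation ideal of $A(1)$, via $a_0\mapsto\mathrm{Sq}^1$ and $a_1\mapsto\mathrm{Sq}^2$. Its Ext groups occupy the same stems as those of $ko$. The second is $\Sigma^4A(1)/(\mathrm{Sq}^1,\mathrm{Sq}^2\mathrm{Sq}^3)$, whose Ext chart is that of $ko\langle4\rangle$. Neither contributes in stems congruent to 3 modulo 4.

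In stems 3, 7 and 11 this leaves only the free generators $x^3U$, $x^7U$, $x^{11}U$ and $x^3w^4U$. So $ko_3(M)$, $ko_7(M)$ and $ko_{11}(M)$ have orders at most 2, 2 and 4. By the Atiyah–Hirzebruch spectral sequence, $ko\langle2\rangle_3(M)$ is a subquotient of $H_1(M;\mathbb Z_2)=\mathbb Z_2$. Thus $|\Omega_{11}^{\mathrm O(2)}|\le16$.

For the lower bounds, $x^3$ and $x^7$ detect $\mathbb{RP}^3$ and $\mathbb{RP}^7$. In the table of Proposition 2, each detector vanishes on the manifolds in later rows. It remains to see that each is non-zero in its own row. This is immediate for the middle two rows, and for $X_{11}$ it follows from (C.1) below. On $X_{10}$, with hyperplane classes $h_1,h_2$, we have $w_4=h_1(h_1+h_2)$ and $w_6=h_1h_2(h_1+h_2)$. Hence
$$\int_{X_{10}} w_4w_6=\int_{\mathbb{CP}^2\times\mathbb{CP}^4}h_1^2h_2(h_1+h_2)^3=1 .\qquad∎$$

## C Evaluation on the generators

### C.1 The linking form of $X_{11}$

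The manifold $X_{11}$ is the projectivization of $L_a\oplus\mathbb R^5$ over $\mathbb{RP}^6$. Hence
$$H^*(X_{11};\mathbb Z_2)=\mathbb Z_2[a,b]/\big(a^7,\ b^5(a+b)\big),\qquad x=a,\qquad w=b(a+b),\tag{C.1}$$
with top class $a^6b^5=a^3b^8=x^3w^4$. Its stable tangent bundle is $7L_a+5L_b+L_{a+b}$ [1]. So $TX_{11}-V+L$ is stably $8L_a+4L_b$, which is Spin. We fix a Spin structure on it.

The twisted Bockstein acts by $d(a^ib^l)=(i+1)a^{i+1}b^l+l\,a^ib^{l+1}$. In degree five, the classes $a^5$, $a^3b^2$ and $ab^4$ are boundaries, $b^5$ is a cycle, and
$$d(a^4b)=x^4w,\qquad d(a^2b^3)=a^2b^3(a+b)=w^3 .$$
The homology of $d$ in degree five is one-dimensional, and it is accounted for by $H^5(X_{11};\mathbb Q_L)=H^5(S^5;\mathbb Q)$. There is no odd torsion, because $S^6\times S^5$ is a fourfold cover. So $T\cong\mathbb Z_2^{\oplus2}$, in agreement with [1], generated by the twisted Bocksteins $t_1$ of $a^4b$ and $t_2$ of $a^2b^3$.

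The group $T$ injects into mod 2 cohomology. Therefore
$$t_1=e\beta(x)^2,\qquad t_2=e^3,\qquad e\lambda=0,$$
where the last equation uses Lemma 1 and the vanishing of $v_6$ on eleven-manifolds. The linking number of the Bocksteins of $f$ and $f'$ is $\frac12\int f\,df'$. This gives
$$\langle t_1,t_1\rangle=\langle t_2,t_2\rangle=0,\qquad\langle t_1,t_2\rangle=\tfrac12 .$$

It follows that $2\mathcal Q(t_2)=0$. The two $\mathrm O(2)$ refinements differ by $\langle t_1,\cdot\rangle$, so exactly one has $\mathcal Q(t_2)=0$. This is $\mathcal Q_0$. Its values on $t_1$ and $t_1+t_2$ differ by $\frac12$, so its Gauss sum is 2. Also, $c_{j,k}$ has characteristic class $kt_2$. We conclude that on $X_{11}$
$$\mathrm{Arf}(\mathcal Q_0)=0,\qquad\mathcal Q_0(c_{j,k})=0,\qquad\langle\check e\check\lambda,\check e\check\lambda\rangle=0.\tag{C.2}$$

### C.2 Vanishing of $\mathcal A_0$

The twisted integral cohomology of $\mathbb{RP}^{11}$, $\mathbb{RP}^3$ and $S^1$ lies in odd degrees. The cohomology of $\mathbb{HP}^2$ and $X_{10}$ is free and lies in even degrees. So $T=0$ on the other three generators, and (C.2) holds on them as well.

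Each of the four generators has an orientation-reversing isometry that preserves $L$. It reflects one coordinate of the real projective space or circle, or the coordinate $q_6$ of $X_{11}$. Hence $\eta^{\rm Sig}=0$.

For the fermions, let $X'$ be the double cover
$$(S^6\times S^5)/\alpha,\qquad S^{11},\qquad\mathbb{HP}^2\times S^3,\qquad X_{10}\times S^1,$$
respectively. In each case $\rho_1$ and $\rho_3$ restrict to the same representation of the holonomy group. That representation is induced from a real character of the index two subgroup corresponding to $X'$. So the fermion terms in (3.4) equal $\eta[TX'-3]$ on $X'$, for some ordinary Spin structure.

The first three covers bound $(S^6\times D^6)/\alpha$, $D^{12}$ and $\mathbb{HP}^2\times D^4$. The first of these has total Stiefel–Whitney class $(1+a)^8=1$ and the same $H^1(-;\mathbb Z_2)$ as its boundary. So the Spin structure extends in all three cases. With a rotationally symmetric metric on the disk, each filling has an orientation-reversing isometry. The integral in (3.3) therefore vanishes.

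On $X_{10}\times S^1$ the spectrum is symmetric, so only zero modes contribute. They contribute either zero or one half of the mod 2 index of $X_{10}$ coupled to $TX_{10}-2$, depending on the Spin structure of the circle. Complex conjugation exchanges chiralities in ten dimensions, so this mod 2 index is $\chi(T^{1,0}\otimes K^{1/2})$ modulo 2. We have $K^{1/2}=\mathcal O(-1,-2)$, and in K-theory
$$T^{1,0}\otimes K^{1/2}=3\,\mathcal O(0,-2)+5\,\mathcal O(-1,-1)-2\,\mathcal O(-1,-2)-\mathcal O(0,-1).$$
The Euler characteristic of $\mathcal O(l,l')$ on $X_{10}$ is that of $\mathcal O(l,l')-\mathcal O(l-1,l'-1)$ on $\mathbb{CP}^2\times\mathbb{CP}^4$. It vanishes for $l'=-1,-2$, so the index is zero.

Thus $\mathcal A_0=0$ on all four generators.

### C.3 The dependence on $u$

**Lemma 10.** *Let $E$ be an $\mathrm{SU}(2)$ bundle with connection on a closed eleven-dimensional $\mathrm O(2)$-manifold, and let $E_{\mathbb R}$ be the underlying real bundle of rank four. Then*
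$$\mathcal Q_0\big(\check e\,\check c_2(E)\big)=-3\,\eta\big[\rho_1\otimes\Delta\otimes(E_{\mathbb R}-4)\big]+\big\langle\check e^3,\check e\,\check c_2(E)\big\rangle .$$

*Proof.* We have $\mathrm{ch}\,E=2-c_2+c_2^2/12-\cdots$. By (3.3), on a boundary the $\eta$-invariant is $-\int I_E$, where
$$I_E=\tfrac16e^2c_2(c_2+\lambda)-\tfrac13e^4c_2 .$$
Since $3I_E+e^4c_2=\frac12ec_2(ec_2+e\lambda)$, the identity holds on boundaries.

The difference of the two sides is thus a homomorphism on $\Omega_{11}^{\mathrm O(2)}(\mathbb{HP}^\infty)$. Filter $\mathbb{HP}^\infty$ by its cells and apply Proposition 2. The group is then generated by manifolds with $E$ trivial, together with $\mathbb{HP}^1\times\mathbb{RP}^7$ and $\mathbb{HP}^2\times\mathbb{RP}^3$ with the tautological bundle. Every term vanishes when $E$ is trivial. On the last two manifolds $V=L\oplus\mathbb R$, so $\check e=0$ and $\Delta=0$, and again every term vanishes. ∎

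On a $D_8$-manifold, apply the lemma to the flat bundle $E=L_u\otimes\mathbb C^2$. Then $g=\check e\,\check c_2(E)=\check e\check\beta(u)^2$ is the flat class $\frac12u^3w$.

The character of $L_u$ is constant on the support of (4.1), so $\rho_1\otimes\Delta\otimes L_u=\pm\rho_1\otimes\Delta$. The $\eta$ term in the lemma is then $0$ or $24\,\theta_1$, and $8\,\theta_1=0$. Hence $\mathcal Q_0(g)=\langle\check e^3,g\rangle=\frac12\int u^3w^4$. Also $\langle\check e\check\lambda,g\rangle=\frac12\int u^3w\,v_6=0$. Therefore
$$\mathcal Q_0(c_{j,k}+g)-\mathcal Q_0(c_{j,k})=\frac{k+1}2\int u^3w^4 .$$
With (3.5), this completes the proof of Proposition 7.

## D Lens spaces and lens space bundles

Let $\mathcal L$ be a complex line bundle with Chern class $e$ on a closed oriented ten-manifold $B$. Let $Y$ be the disk bundle of $\mathcal L^r$, and suppose that $w_2(Y)\equiv e$ modulo 2. Take $V$ to be the pullback of $\mathcal L$.

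The tautological section trivializes $\mathcal L^r$ on $\partial Y$. We may therefore choose the connection on $V$ to be flat near $\partial Y$, with holonomy in $\mathbb Z_r$. The form $e$ then represents $1/r$ times the Thom class. It follows that
$$\theta_1(\partial Y)=-\int_B\hat A(B)\,\frac{\cosh(e/2)\,s^2}{2\sinh(re/2)},\qquad\langle\check e\check\lambda,\check e\check\lambda\rangle=\frac1r\int_Be\,\lambda^2 .$$
Through degree ten, the fraction in the first integral equals
$$\cosh\frac e2\,\Big(\frac s3-\frac{s^3}9+\frac{s^5}{27}\Big)\quad(r=3),\qquad\qquad\frac s4-\frac{s^3}8+\frac{s^5}{16}\quad(r=4).$$

**Products with $\mathbb{HP}^2$.** Take $B=\mathbb{HP}^2\times S^2$, with $\mathcal L$ of degree 1 on $S^2$ for $r=3$ and of degree 2 for $r=4$. The boundaries are $\mathbb{HP}^2\times L_3^3$ and $\mathbb{HP}^2\times L_8^3$. On $\mathbb{HP}^2$ the $\hat A$-genus vanishes and $\int\lambda^2=1$. So $\theta_1=0$, and the pairings are $\frac13$ and $\frac12$.

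**The lens space $L_3^{11}$.** Take $B=\mathbb{CP}^5$, $\mathcal L=\mathcal O(-1)$ and $r=3$. The terms with $s$ and $s^3$ are combinations of $\chi(\mathcal O(l))$ with $-5\le l\le-1$, which vanish. The last term gives $\theta_1=\pm\frac1{27}$.

**The bundle $Q_4^{11}$.** Take $B=\mathbb P(\mathbb C^4\oplus\mathcal O(2))$ over $\mathbb{CP}^1$, with $\mathcal L$ tautological and $r=4$. Then $w_2(B)\equiv e$ and $\partial Y=Q_4^{11}$. The terms with $s$ and $s^3$ are Euler characteristics of line bundles whose degree on the $\mathbb{CP}^4$ fibers lies between $-4$ and $-1$, so they vanish. Since $\int_Be^5=\pm2$, the last term gives $\theta_1=\pm\frac18$.

**S-folds.** Let $W$ be the disk bundle of $\mathcal O(-r)$ over $\mathbb{CP}^2$, with hyperplane class $h$. Twist its complex $\mathrm{Spin}^c$ structure by $\mathcal O(-1)$, so that $e=(1-r)h$. On $\partial W=S^5/\mathbb Z_r$ this is the S-fold structure, for which three constant spinors on $\mathbb C^3$ are invariant. These spinors have positive chirality in the orientation opposite to the complex one, and we use that orientation.

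With the connection flat near the boundary, $\int_Wh^3=1/r$. Also $p_1(W)=(3+r^2)h^2$, so $\lambda=(1+r)h^2$. The parameter $u$ does not contribute, since $u^2=0$ on $\mathrm{SL}(2,\mathbb Z)$ bundles. Hence
$$\Phi(S^5/\mathbb Z_r)=\frac12\int_W\nu_{j,k}=\frac{n(1-r^2)+2k(1-r)^3}{2r}.$$
Since $n$ is odd, this reduces modulo 1 to (5.1).
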